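\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E_H}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Minimal $H$-bubbles by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caldiroli and Musina on the existence of least energy spheres in $\R^3$ whose mean curvature is a prescribed function $H$ having a limit at infinity. One inequality, obtained by cutting a surface along an annulus, yields both the compactness of minimizing sequences and the continuity of minimizers.
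\end{abstract}

\section{Introduction}

Which functions on $\R^3$ occur as the mean curvature of a closed surface of given genus is a question raised by Yau \cite{Y}. For parametrized spheres and $H\in C^1(\R^3)$ it leads to the system
\begin{equation}\label{system}
\Delta\omega=2H(\omega)\,\omega_x\wedge\omega_y\quad\text{in }\R^2,\qquad \int_{\R^2}|\nabla\omega|^2<+\infty .
\end{equation}
An \emph{$H$-bubble} is a nonconstant conformal solution which is smooth on $\Sp=\R^2\cup\{\infty\}$. Since $H$ is only $C^1$, ``smooth'' will mean of class $C^2$. If $H$ is a nonzero constant, all $H$-bubbles parametrize round spheres (Brezis and Coron \cite{BC85}). For almost constant curvatures see \cite{CM04,F}.

Caldiroli and Musina \cite{CM02} obtained a nonperturbative result under the hypotheses
\begin{description}
\item[$\mathbf{(h_1)}$] $M:=\sup_{p\in\R^3}|\nabla H(\xi+p)\cdot p|\,|p|<1$ for some $\xi\in\R^3$,
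\item[$\mathbf{(h_\infty)}$] $H(p)\to H_\infty\in\R$ as $|p|\to\infty$.
\end{description}
To state it, define the energy of a smooth map $u\colon\Sp\to\R^3$ by
\[
\E(u)=\frac12\int_{\R^2}|\nabla u|^2+2\int_{\R^2}Z(u)\cdot u_x\wedge u_y,\qquad \dv Z=H .
\]
It does not depend on the choice of the $C^1$ field $Z$. The mountain pass level along rays issuing from $\xi$ is
\[
c_H=\inf_{u\in C_c^\infty(\R^2,\R^3)\setminus\{0\}}\ \sup_{s>0}\ \E(\xi+su).
\]
This is the level of \cite[Subsection 2.2]{CM02}, where $\xi$ is first moved to the origin.

\begin{Theorem}[Caldiroli--Musina]\label{main}
Assume that $H\in C^1(\R^3)$ satisfies $\mathbf{(h_1)}$, $\mathbf{(h_\infty)}$ and
\begin{equation}\tag{$*$}
c_H<\frac{4\pi}{3H_\infty^2},
\end{equation}
the right hand side being $+\infty$ if $H_\infty=0$. Then some $H$-bubble has energy $c_H$, and no $H$-bubble has smaller energy.
\end{Theorem}

The proof in \cite{CM02} rests on two successive approximations. The curvature is made constant outside a ball, and the energy is perturbed in the manner of Sacks and Uhlenbeck \cite{SU}. Undoing them takes $\varepsilon$-regularity, two different a priori $L^\infty$ estimates, a nonexistence theorem on the disc and two blow up arguments. The problem was taken up again in \cite{CM11}, where solutions are still found as saddle type critical points (for the contents of that paper we rely on the account in \cite{C15}). A general tool for such problems is the blow up analysis of Palais--Smale sequences developed in \cite{CM07,C09}. It is applied to volume constrained problems in \cite{C15,CI}, under the further condition $(H(p)-H_\infty)p\to0$ at infinity. On that route the boundedness of weak solutions is a separate theorem, see \cite{Mu,R}.

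We use none of these tools. We minimize $\J(u)=\sup_{s>0}\E(\xi+su)$ directly, and the equation appears only after a continuous minimizer has been found. The point is that a map can be cut along any annulus into two closed surfaces whose volumes add up exactly. Comparing the pieces with $c_H$ gives
\[
\min\Big\{\int_{\rm inside}|\nabla u|^2,\int_{\rm outside}|\nabla u|^2\Big\}
\le C\int_{\rm annulus}|\nabla u|^2+C\,\frac{\J(u)-c_H}{c_H}\int_{\R^2}|\nabla u|^2 .
\]
Along a normalized minimizing sequence this forbids concentration. For a minimizer it is a hole-filling inequality, and it gives H\"older continuity. Besides standard facts on Sobolev spaces and on the linear Poisson equation, we quote only the isoperimetric inequality, in its plain and weighted forms.

Several ingredients are borrowed. Minimizing the maximum along rays is Nehari's method \cite{N}, and the observation that $\mathbf{(h_1)}$ allows at most one critical point on each ray is from \cite{CM02}. The decomposition \eqref{split} of the energy and the bounds behind it are as in \cite{CM11,C15}. Lemma \ref{volume} is a form of the concentration lemma of Lions \cite{L}, combined with a splitting of the volume used in \cite{BC84}. Hole-filling is due to Widman \cite{Wi}, and was applied to minimizers, without the Euler equation, in \cite{GG}. Our derivation of that equation follows a comparison used in \cite{SW}. The contribution of this note is the inequality above, a quantitative version of Lions' exclusion of dichotomy, and its double use.

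\section{The variational setting}

In this Section we collect the properties of the volume functional and then study the energy along rays. From now on the hypotheses of Theorem \ref{main} are in force and, after a translation, $\xi=0$.

\subsection{Notation and the volume functional}

Let $X=H^1(\Sp,\R^3)$. Points have zero capacity, so $C_c^\infty(\R^2,\R^3)$ is dense in $X$. Unmarked integrals are taken over $\R^2$. Set
\[
\D(u,\Omega)=\frac12\int_\Omega|\nabla u|^2,\qquad \D(u)=\D(u,\Sp),\qquad \V(u)=\frac13\int u\cdot u_x\wedge u_y ,
\]
the last for smooth $u$. All our functionals are invariant under orientation preserving conformal transformations of $\Sp$. For smooth $u\colon\Sp\to\R^3$ and $Z\in C^1(\R^3,\R^3)$ we have the isoperimetric inequalities
\begin{gather}
36\pi\,\V(u)^2\le\D(u)^3,\label{iso}\\
\Big|\int Z(u)\cdot u_x\wedge u_y\Big|\le C_0\,\|\dv Z\|_\infty\,\D(u)^{3/2},\label{wiso}
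\end{gather}
with $C_0$ universal; see Wente \cite{We} and Steffen \cite{St}. (The integral in \eqref{wiso} equals $\pm\int_{\R^3}i\,\dv Z$, where $i$ is the winding number of $u$. Thus $i$ is integer valued with total variation at most $\D(u)$, and $\int_{\R^3}|i|\le\int_{\R^3}|i|^{3/2}\le C_0\D(u)^{3/2}$ by the Sobolev inequality.)

On smooth maps $\V(u)=T(u,u,u)$, where the trilinear form
\[
T(u,v,w)=\frac16\int u\cdot(v_x\wedge w_y+w_x\wedge v_y)
\]
is symmetric, by integration by parts. Polarizing \eqref{iso} gives $|T(u,v,w)|\le C\|\nabla u\|_2\|\nabla v\|_2\|\nabla w\|_2$. Hence $T$ and $\V$ extend continuously to $X$, they are unchanged by adding constants to their arguments, and \eqref{iso} holds on $X$.

For a scalar function $\chi$ one has the pointwise identity $(\chi u)\cdot(\chi u)_x\wedge(\chi u)_y=\chi^3\,u\cdot u_x\wedge u_y$. By density, for finitely many $\chi_j\in C^\infty(\Sp)$ and every $u\in X$,
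\begin{equation}\label{cubic}
\sum_j\chi_j^3=1\quad\Longrightarrow\quad \V(u)=\sum_j\V(\chi_ju).
\end{equation}
Any smooth partition of unity $(\theta_j)$ gives such a family, with the same supports, by setting $\chi_j=\theta_j/(\sum_i\theta_i^3)^{1/3}$.

\begin{Lemma}\label{volume}
Let $w^n\rightharpoonup w$ in $X$. If the measures $\frac12|\nabla w^n|^2\,dx\,dy$ converge weakly on $\Sp$ to a measure $\mu$ without atoms, then $\V(w^n)\to\V(w)$.
\end{Lemma}

\begin{proof}
Put $v^n=w^n-w$, so that $v^n\to0$ in $L^2(\Sp)$ and
\[
\V(w^n)-\V(w)=3T(w,w,v^n)+3T(v^n,v^n,w)+\V(v^n).
\]
The first term on the right tends to $0$ by weak convergence. So does the second: by the boundedness of $T$ we may replace $w$ with a smooth $\varphi$, and $|T(v^n,v^n,\varphi)|\le C_\varphi\|v^n\|_{L^2(\Sp)}\|\nabla v^n\|_2$.

Given $\varepsilon>0$, choose $\chi_j\ge0$ as in \eqref{cubic} with $\mu(\supp\chi_j)\le\varepsilon$. Then
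\[
\lim_n\D(\chi_jv^n)=\int_{\Sp}\chi_j^2\,d\mu-\frac12\int\chi_j^2|\nabla w|^2\le\varepsilon^{1/3}\Big(\int_{\Sp}\chi_j^3\,d\mu\Big)^{2/3}
\]
by H\"older's inequality. Now \eqref{cubic} and \eqref{iso} give $\limsup|\V(v^n)|\le\sqrt\varepsilon\,\mu(\Sp)$.
\end{proof}

\subsection{The energy along rays}

Let $K=H-H_\infty$. By $\mathbf{(h_1)}$ we have $|\partial_tK(tp)|\,|p|\le M/t^2$. Integrating, and then letting $s\to\infty$, we find
\begin{equation}\label{K}
|K(tp)-K(sp)|\,|p|\le M\Big(\frac1t-\frac1s\Big),\qquad |K(tp)|\,|p|\le\frac Mt\qquad(0<t<s).
\end{equation}
Therefore the $C^1$ field $Q(p)=p\int_0^1K(tp)t^2\,dt$ satisfies $\dv Q=K$ and $|Q|\le M/2$. The choice $Z(p)=Q(p)+\frac13H_\infty p$ gives
\begin{equation}\label{split}
\E(u)=\F(u,\Sp)+2H_\infty\V(u),\qquad \F(u,\Omega)=\D(u,\Omega)+2\int_\Omega Q(u)\cdot u_x\wedge u_y .
\end{equation}
Since $|u_x\wedge u_y|\le\frac12|\nabla u|^2$,
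\begin{equation}\label{coercive}
(1-M)\D(u,\Omega)\le\F(u,\Omega)\le2\D(u,\Omega).
\end{equation}
For any bounded continuous $P\colon\Sp\times\R^3\to\R^3$, the functional $u\mapsto\int P(z,u)\cdot u_x\wedge u_y$ is continuous on $X$, by dominated convergence. In particular \eqref{split} extends $\E$ continuously to $X$. We set
\[
\J(u)=\sup_{s>0}\E(su),\qquad \U=\{u\in X: H_\infty\V(u)<0\}.
\]
The set $\U$ is open and contains no constants. For $u\in\U$ and $\lambda>0$, \eqref{iso} gives
\begin{equation}\label{cubicmax}
\max_{s>0}\big(\lambda s^2\D(u)+2H_\infty s^3\V(u)\big)=\frac{\lambda^3\D(u)^3}{27H_\infty^2\V(u)^2}\ge\frac{4\pi\lambda^3}{3H_\infty^2}.
\end{equation}
Finally, by the definition of $Q$ and Fubini's theorem, for every $u\in X$
\begin{equation}\label{psi}
\E(su)=\int_0^s2t^2\psi_u(t)\,dt,\qquad
\psi_u(t)=\frac{\D(u)}t+\int K(tu)\,u\cdot u_x\wedge u_y+3H_\infty\V(u).
\end{equation}

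\begin{Lemma}\label{rays}
For nonconstant $u\in X$, the function $\psi_u$ has exactly one zero $\sigma(u)\in(0,\infty)$ if $u\in\U$, and is positive otherwise. Setting $\sigma=+\infty$ on $X\setminus\U$, one has:
\begin{description}
\item[$(i)$] if $u\in\U$, then $s\mapsto\E(su)$ is maximal exactly at $\sigma(u)$, and $\J(u)\le2\sigma(u)^2\D(u)$;
\item[$(ii)$] $\E(su)\ge\frac{1-M}3s^2\D(u)$ for all $u\in X$ and all finite $s\in(0,\sigma(u)]$;
\item[$(iii)$] $\sigma$ and $\J$ are continuous on $\U$, and $c_H=\inf_{\U}\J>0$.
\end{description}
\end{Lemma}

\begin{proof}
By \eqref{K}, $\psi_u$ is continuous, tends to $3H_\infty\V(u)$ at infinity, and satisfies
\begin{equation}\label{monotone}
\psi_u(t)-\psi_u(s)\ge(1-M)\Big(\frac1t-\frac1s\Big)\D(u)\qquad(0<t<s).
\end{equation}
So, for nonconstant $u$, it decreases strictly from $+\infty$ to $3H_\infty\V(u)$. This proves the first assertion and, by \eqref{psi}, the first part of $(i)$. For $u\in\U$ we also have $\E(su)\le\F(su,\Sp)\le2s^2\D(u)$, which completes $(i)$.

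If $s\le\sigma(u)$, then $\psi_u(s)\ge0$. Multiplying \eqref{monotone} by $2t^2$ and integrating over $(0,s)$ gives $(ii)$.

For fixed $t$ the map $u\mapsto\psi_u(t)$ is continuous, and $\psi_u$ changes sign at $\sigma(u)$. Hence $\sigma$, and with it $\J$, is continuous on $\U$. By $(ii)$, $\J=+\infty$ at nonconstant maps outside $\U$. As $C_c^\infty\cap\U$ is dense in $\U$, we get $c_H=\inf_\U\J$. Since $c_H$ is finite by $(*)$, the set $\U$ is nonempty and $H_\infty\neq0$. Positivity follows from \eqref{coercive} and from \eqref{cubicmax} with $\lambda=1-M$.
\end{proof}

\section{The minimization problem}

This Section contains the inequality announced in the Introduction and its first application. For $a\in\Sp$, let $B_r(a)$ be the image of the disc $\{|z|<r\}$ under a rotation of $\Sp$ taking $0$ to $a$.

\begin{Proposition}\label{neck}
There is $\Lambda>0$, depending only on $M$, such that for all $u\in\U$, $a\in\Sp$ and $r>0$, writing $B_r=B_r(a)$,
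\begin{equation}\label{neckineq}
\min\big\{\D(u,B_r),\,\D(u,\Sp\setminus B_{2r})\big\}\le\Lambda\Big(\D(u,B_{2r}\setminus B_r)+\frac{\J(u)-c_H}{c_H}\,\D(u)\Big).
\end{equation}
\end{Proposition}

\begin{Proposition}\label{exists}
There is $u\in\U$ with $\J(u)=c_H$.
\end{Proposition}

The two proofs occupy Subsections 3.1 and 3.2.

\subsection{Proof of Proposition \ref{neck}}

We may take $a=0$. Fix $\chi_1,\chi_2\in C^\infty(\R,[0,1])$ with $\chi_1^3+\chi_2^3=1$, $\chi_1=1$ on $(-\infty,1]$ and $\chi_2=1$ on $[2,\infty)$. Let $p$ be the mean value of $u$ on the plane annulus $A=B_{2r}\setminus B_r$, and set
\[
u^j(z)=p+\chi_j(|z|/r)\,(u(z)-p),\qquad j=1,2 .
\]
Thus $u^1$ equals $u$ on $B_r$ and is constant outside $B_{2r}$, while $u^2$ is constant on $B_r$ and equals $u$ outside $B_{2r}$. The Poincar\'e inequality on $A$, which is scale invariant, gives a universal $C_1\ge1$ such that
\[
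\D(u^j,A)\le C_1\D(u,A),\qquad\text{and hence}\qquad\D(u^j)\le C_1\D(u).
\]
By \eqref{cubic}, applied to $u-p$,
\begin{equation}\label{add}
\V(u^1)+\V(u^2)=\V(u).
\end{equation}
Outside $A$ the integrands of $\F$ add up exactly as well. On $A$ we use \eqref{coercive}, and obtain for every $s>0$
\begin{equation}\label{cut}
\begin{split}
\E(su^1)+\E(su^2)&=\E(su)+\F(su^1,A)+\F(su^2,A)-\F(su,A)\\
&\le\J(u)+4C_1s^2\D(u,A).
\end{split}
\end{equation}

Call the two pieces $v$ and $w$, in such a way that $s:=\sigma(v)\le\sigma(w)$. By \eqref{add} at least one piece lies in $\U$, so $s$ is finite and $v\in\U$. Lemma \ref{rays} yields
\[
c_H\le\J(v)=\E(sv)\le2C_1s^2\D(u),\qquad \E(sw)\ge\frac{1-M}3\,s^2\D(w).
\]
Inserting this in \eqref{cut} and dividing by $s^2$, we get
\[
\frac{1-M}3\,\D(w)\le4C_1\D(u,A)+\frac{\J(u)-c_H}{s^2}\le4C_1\D(u,A)+2C_1\frac{\J(u)-c_H}{c_H}\,\D(u).
\]
The left hand side of \eqref{neckineq} is at most $\D(w)$, so we can take $\Lambda=12C_1/(1-M)$. \qed

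\subsection{Proof of Proposition \ref{exists}}

Take $u^n\in C_c^\infty(\R^2,\R^3)\cap\U$ with $\J(u^n)\to c_H$. Since $\J$ is constant on rays, we may assume that $\mu_n=\frac12|\nabla u^n|^2\,dx\,dy$ is a probability measure. After a translation and a dilation of $\R^2$, we may also assume that each of the curves $\{x=0\}$, $\{y=0\}$, $\{|z|=1\}$ divides $\mu_n$ into two equal parts. Let $p_n$ be the mean value of $u^n$ on $\Sp$. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$ on $\Sp$, and $u^n-p_n\to w$ weakly in $X$ and almost everywhere.

\medskip\noindent\emph{Step 1: the volume converges.}
Let $a\in\Sp$ and $m=\mu(\{a\})$. The three curves are great circles with no common point. So $a$ lies in an open hemisphere of $\mu_n$-measure $\frac12$ for all $n$, and $m\le\frac12$. Passing to the limit in \eqref{neckineq} gives
\[
\min\big\{\mu(B_r),\,\mu(\Sp\setminus\overline{B_{2r}})\big\}\le\Lambda\,\mu(\overline{B_{2r}}\setminus B_r).
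\]
As $r\to0$ we obtain $\min\{m,1-m\}=0$, that is, $m=0$. By Lemma \ref{volume}, $\V(u^n)\to\V(w)$. Then $\E(su^n)\le\J(u^n)$ and \eqref{coercive} give $(1-M)s^2+2H_\infty s^3\V(w)\le c_H$ for all $s>0$. Hence $w\in\U$.

\medskip\noindent\emph{Step 2: semicontinuity.}
If $q_n\colon\Sp\to\R^3$ are measurable, $|q_n|\le\frac12$ and $q_n\to q$ a.e., then
\begin{equation}\label{lsc}
\liminf_n\Big(\D(u^n)+2\int q_n\cdot u^n_x\wedge u^n_y\Big)\ge\D(w)+2\int q\cdot w_x\wedge w_y .
\end{equation}
Indeed, write the two integrands as $b_n(\nabla u^n,\nabla u^n)$ and $b(\nabla w,\nabla w)$, with symmetric bilinear forms $b_n,b$ depending on the point. As $b_n$ is nonnegative,
\[
b_n(\nabla u^n,\nabla u^n)\ge2b_n(\nabla w,\nabla u^n)-b_n(\nabla w,\nabla w).
\]
By dominated convergence $b_n(\nabla w,\cdot)\to b(\nabla w,\cdot)$ strongly in $L^2$, and \eqref{lsc} follows on integrating.

\medskip\noindent\emph{Step 3: the sequence $(p_n)$ is bounded.}
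Suppose that $R_n=|p_n|^{1/2}\to\infty$ along a subsequence. Fix $\theta\in C_c^\infty(\R^3,[0,1])$ equal to $1$ on the unit ball, and put $Q_n(p)=\theta(p/R_n)Q(p)$. Then
\[
\|\dv(Q-Q_n)\|_\infty\le\sup_{|p|\ge R_n}|K(p)|+\frac{\|\nabla\theta\|_\infty}{R_n}\to0 .
\]
So, by \eqref{wiso}, for fixed $s>0$ we have
\[
\J(u^n)\ge\E(su^n)=s^2\Big(\D(u^n)+2\int Q_n(su^n)\cdot u^n_x\wedge u^n_y\Big)+2H_\infty s^3\V(u^n)+o(1).
\]
Almost everywhere $|u^n|/R_n\to\infty$, and therefore $Q_n(su^n)\to0$. Steps 1 and 2 give $c_H\ge s^2\D(w)+2H_\infty s^3\V(w)$ for all $s>0$. By \eqref{cubicmax} with $\lambda=1$, this contradicts $(*)$.

\medskip\noindent\emph{Step 4: conclusion.}
Along a subsequence $p_n\to p$, and $u^n\to u:=p+w\in\U$ a.e. Steps 1 and 2, now with $q_n=Q(su^n)$, give $\E(su)\le\liminf\E(su^n)\le c_H$ for every $s>0$. Thus $\J(u)\le c_H$, and equality holds by Lemma \ref{rays}$(iii)$. \qed

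\section{Proof of the main theorem}

Let $u$ be given by Proposition \ref{exists} and put $\omega=\sigma(u)u$. Then
\[
\omega\in\U,\qquad\sigma(\omega)=1,\qquad\E(\omega)=\J(\omega)=c_H .
\]
We show that $\omega$ is an $H$-bubble (Subsection 4.1), and then compare it with the other $H$-bubbles (Subsection 4.2).

\subsection{The minimizer is an $H$-bubble}

\emph{Continuity.}
Choose $r_0>0$ such that $\D(\omega,B_{2r_0}(a))\le\frac12\D(\omega)$ for all $a\in\Sp$. For $r\le r_0$ the minimum in \eqref{neckineq} is the first entry, and the last term vanishes. Adding $\Lambda\D(\omega,B_r(a))$ to both sides gives
\[
\D(\omega,B_r(a))\le\frac\Lambda{\Lambda+1}\,\D(\omega,B_{2r}(a)).
\]
By iteration, $\D(\omega,B_r(a))\le Cr^{2\gamma}$, with $C$ and $\gamma\in(0,1)$ independent of $a$ and $r$. By Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo}, this decay implies $\omega\in C^{0,\gamma}(\Sp,\R^3)$.

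\medskip\noindent\emph{The equation.}
For $v\in X$ and smooth $\varphi\colon\Sp\to\R^3$ let
\[
L(v,\varphi)=\int\nabla v\cdot\nabla\varphi+2\int H(v)\,\varphi\cdot v_x\wedge v_y .
\]
This is continuous in $v$, because $H$ is bounded and continuous. The first variation formula
\[
\E(v+\varphi)-\E(v)=\int_0^1L(v+\tau\varphi,\varphi)\,d\tau
\]
holds for smooth $v$, by differentiating and integrating by parts, and then for all $v\in X$ by density. For small $|t|$ we have $\omega+t\varphi\in\U$, and $s_t:=\sigma(\omega+t\varphi)\to1$ as $t\to0$. Moreover $\E(s_t(\omega+t\varphi))=\J(\omega+t\varphi)\ge c_H\ge\E(s_t\omega)$. Hence
\[
0\le\E(s_t\omega+s_tt\varphi)-\E(s_t\omega)=t\,\big(L(\omega,\varphi)+o(1)\big).
\]
As $t$ can have either sign, $L(\omega,\varphi)=0$. So $\omega$ solves \eqref{system} weakly in every stereographic chart.

\medskip\noindent\emph{Smoothness.}
This is classical for H\"older continuous solutions, and we recall the argument. Work in the chart centered at $a$, with $r\le1$, and set $\Phi(r)=\|\nabla\omega\|_{L^2(B_r)}$. Let $v$ be harmonic in $B_r$ and equal to $\omega$ on $\partial B_r$. By the maximum principle $|\omega-v|\le Cr^\gamma$. Testing the equation with $\omega-v\in H^1_0\cap L^\infty(B_r)$ gives
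\[
\int_{B_r}|\nabla(\omega-v)|^2\le Cr^\gamma\Phi(r)^2 .
\]
Since $|\nabla v|^2$ is subharmonic, $\|\nabla v\|_{L^2(B_{r/2})}\le\frac12\|\nabla v\|_{L^2(B_r)}\le\frac12\Phi(r)$. Therefore
\[
\Phi(r/2)\le\tfrac12\big(1+Cr^{\gamma/2}\big)\Phi(r).
\]
The product $\prod_k(1+C2^{-k\gamma/2})$ converges, so $\Phi(r)\le Cr$ uniformly in $a$. Thus $\omega$ is Lipschitz on $\Sp$, and $\Delta\omega$ is locally bounded in each chart. The interior estimates for the Poisson equation \cite{GT} give first $\omega\in C^{1,\alpha}$ and then, the right hand side of \eqref{system} being $C^{0,\alpha}$, $\omega\in C^{2,\alpha}(\Sp,\R^3)$ for every $\alpha\in(0,1)$.

\medskip\noindent\emph{Conformality.}
By \eqref{system}, $\Delta\omega$ is orthogonal to $\omega_x$ and $\omega_y$. So the Hopf function $|\omega_x|^2-|\omega_y|^2-2i\,\omega_x\cdot\omega_y$ is entire. Being integrable on $\R^2$, it vanishes. Since $\omega\in\U$ is nonconstant, it is an $H$-bubble, with energy $c_H$.

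\subsection{Minimality}

Let $\tilde\omega$ be any $H$-bubble. Multiplying \eqref{system} by $\tilde\omega$ and integrating by parts on $\Sp$, we find
\[
\psi_{\tilde\omega}(1)=\D(\tilde\omega)+\int H(\tilde\omega)\,\tilde\omega\cdot\tilde\omega_x\wedge\tilde\omega_y=0 .
\]
By Lemma \ref{rays}, $\tilde\omega\in\U$, $\sigma(\tilde\omega)=1$ and $\E(\tilde\omega)=\J(\tilde\omega)\ge c_H$. The proof of Theorem \ref{main} is complete. \qed

\medskip
A last example explains why $Q$ had to be truncated in Step 3 of Subsection 3.2.

\begin{Example}
For $0<\varepsilon<1$, the function $H(p)=1+\varepsilon(1+|p|^2)^{-1/2}$ satisfies $\mathbf{(h_\infty)}$, and $\mathbf{(h_1)}$ with $M=\varepsilon$. As $|p|\to\infty$ one has $|K(p)p|\to\varepsilon$ and $|Q(p)|\to\varepsilon/2$. So these two hypotheses imply neither that $Q$ vanishes at infinity nor the decay condition of \cite{C15,CI}, and the proof above uses neither.
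\end{Example}

\end{document}
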